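\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}
\newtheorem{asu}{Assumption}
\newcommand{\pa}{\partial}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\numberwithin{equation}{section}

\begin{document}

\title{Global existence and singularity formation for radially symmetric supersonic expanding waves with varying entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study supersonic expanding waves of the radially symmetric non-isentropic Euler equations for polytropic gases with $\gamma>1$. Chen, El-Katri and Hu proved that rarefactive data with increasing, concave entropy stay smooth up to a time $T_0$, under a bound on the entropy gradient that tends to zero as $T_0\to\infty$. We show that a time-independent bound gives smoothness for all time, also on unbounded intervals, if and only if $\gamma\ne1+1/m$, where $m+1$ is the space dimension. We also prove global existence for arbitrary $C^1$ entropy when the rarefaction dominates the entropy gradient. At large Mach number the constant in this condition is $2/(3\gamma-1)$, and it is optimal. In particular, rarefaction alone does not prevent singularities.
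\end{abstract}

\begin{quote}
{\bf Keywords:} Non-isentropic Euler equations, radial symmetry, global smooth solution, invariant domain, singularity formation.

{\bf MSC 2020:} 76N15, 35L65, 35L67.
\end{quote}

\section{Introduction}

Smooth radially symmetric flows of a polytropic gas are governed by
\begin{equation}\label{euler}
(r^m\rho)_t+(r^m\rho u)_r=0,\qquad \rho(u_t+uu_r)+p_r=0,\qquad S_t+uS_r=0,
\end{equation}
with the pressure law
\begin{equation}\label{eos}
p=Ke^{S/c_v}\rho^\gamma,\qquad K,c_v>0,\quad \gamma>1.
\end{equation}
Here $\rho,u,S$ are the density, velocity and entropy, and the integer $m\ge1$ equals $1$ for cylindrical and $2$ for spherical flows. The sound speed is $h=\sqrt{\gamma p/\rho}$, and a solution with $u>h>0$ is a supersonic expanding wave.

In one space dimension, an isentropic flow stays smooth exactly when its data contain no compression, by the work of Lax \cite{Lax} and Chen, Pan and Zhu \cite{CPZ}. For varying entropy, sufficient conditions for global existence were given by Zhu \cite{Zhu} and Lin, Liu and Yang \cite{LLY}, and conditions for blowup in \cite{Chen,CYZ,CPZ}. In several dimensions, global non-isentropic solutions are known for expanding flows with small sound speed \cite{Grassin} and near affine motions \cite{RHJ}.

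For large radial isentropic data with $1<\gamma<3$, Cai, Chen and Wang \cite{CCW} studied singularity formation. Chen, El-Katri, Hu and Shen \cite{CEHS} introduced the rarefaction and compression characters
\begin{equation}\label{ab}
\alpha=-\frac{(\pa_t+(u-h)\pa_r)(r^m\rho u)}{r^m\rho\,(u+h)},\qquad
\beta=-\frac{(\pa_t+(u+h)\pa_r)(r^m\rho u)}{r^m\rho\,(u-h)},
\end{equation}
and proved global existence for data with $u\ge 2h/(\gamma-1)$ and $\alpha,\beta\ge0$. See also \cite{LCHL} for flows near vacuum. El-Katri \cite{EK} showed that multi-d non-isentropic perturbations of size $\ve$ of such flows stay smooth for a time at least a power of $\log(1/\ve)$.

The closest work to ours is that of Chen, El-Katri and Hu \cite{CEH}. They treat \eqref{euler} with $1<\gamma<3$ on the domain determined by a bounded interval, up to a given time $T_0$. Besides $u>2h/(\gamma-1)$ and $\alpha,\beta\ge0$, they assume that the entropy is increasing and concave in the mass coordinate, with a gradient of size $O(T_0^{-m-1})$. Only constant entropy is admissible for every $T_0$. One would like to know whether the isentropic theorem holds with no condition on the entropy and, if not, what should replace it. Our answers, valid for all $\gamma>1$, are as follows.

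\begin{itemize}
\item If $\gamma\neq1+1/m$, a scale-invariant bound on the initial entropy gradient, with no $T_0$ in it, gives smoothness for all time on bounded or unbounded intervals. If $\gamma=1+1/m$, the same holds when $e^{S/c_v}$ is concave (Theorem \ref{t1}).
\item The entropy need not be small, monotone or concave if the rarefaction dominates its gradient (Theorem \ref{t2}).
\item The finite-time existence theorem of \cite{CEH} holds without concavity (Theorem \ref{t3}).
\item The condition $\alpha,\beta>0$ does not imply global existence, even for entropy that is arbitrarily small in $C^2$. The constant $2/(3\gamma-1)$ in Theorem \ref{t2} is optimal, and the exponent $1+1/m$ is a true exception (Theorem \ref{t4}).
\end{itemize}

We follow the invariant domain method of \cite{CCW,CEHS,CEH}. Measuring rarefaction by the pressure, as Chen \cite{Chen} did in one dimension, we replace the mass flux in \eqref{ab} by $r^mp^{1/\gamma}u$. The resulting Riccati system contains no second derivative of $S$. We do not try to preserve $\alpha,\beta\ge0$. Each existence theorem comes instead from a lower barrier that depends on the solution and may be negative. The blowup proofs use the one-dimensional decoupling variables of \cite{Chen,CYZ}, in which the number $2/(3\gamma-1)$ already appears, and the idea behind the density bound of \cite{CPZ}.

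Section \ref{s2} contains the notation and the precise results. The Riccati equations are derived in Section \ref{s3} and the a priori estimates in Section \ref{s4}. The theorems are proved in Section \ref{s5}.

\section{The equations, assumptions and main results}\label{s2}

\subsection{The characteristic equations}

Set
\[
\ka=\frac{\gamma-1}2,\qquad \ell=\frac1{1+3\ka}=\frac2{3\gamma-1},\qquad s=\frac S{2\gamma c_v},\qquad P=p^{1/\gamma}.
\]
Then $\rho$ and $h$ are constant multiples of $Pe^{-2s}$ and $P^\ka e^s$. Let $\pa_0=\pa_t+u\pa_r$ and $\pa_\pm=\pa_0\pm h\pa_r$, so that $\pa_+$ and $\pa_-$ differentiate along the 3- and 1-characteristics. We write
\[
\mu=\frac hu,\quad g=\frac ur,\quad G=mg,\quad \si=hs_r,\quad W=r^mP^{1+\ka},\quad Z=r^m\rho h,\quad \Phi=r^mPu,
\]
and
\[
y_\pm=u_r\pm h\frac{P_r}P,\qquad w=u+\frac h\ka,\qquad z=u-\frac h\ka .
\]
The system reads $\pa_0\ln P=-(u_r+G)$, $\pa_0u=-h^2P_r/P$, $\pa_0s=0$. Hence
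\begin{gather}
\pa_\pm\ln P=-(y_\mp+G),\qquad \pa_\pm u=\pm hy_\mp,\qquad \pa_\pm\ln h=-\ka(y_\mp+G)\pm\si,\label{basic}\\
\pa_+w=h(\si/\ka-G),\qquad \pa_-z=h(\si/\ka+G),\label{wz}\\
\pa_0w=-h(y_++G),\qquad \pa_0z=h(y_-+G),\label{wz0}\\
\pa_0\ln\mu=-\tfrac12\big[(\ka+\mu)(y_-+G)+(\ka-\mu)(y_++G)\big].\label{mu0}
\end{gather}
If $\pa_0\lambda=0$, then $\lambda_r$ and $r^mP$ both solve $\pa_0f=-u_rf$. Therefore
\begin{equation}\label{lag}
\frac{\lambda_r}{r^mP}\quad\text{and}\quad\frac{h\lambda_r}W\quad\text{are constant along particle paths.}
\end{equation}
This applies in particular to $\lambda=s$.

Our gradient variables are
\begin{equation}\label{Y}
Y_\pm=-\pa_\mp\ln\Phi=(1\pm\mu)y_\pm\pm\mu G,\qquad a_\pm=\frac{Y_\pm}{1\pm\mu}=u_r\pm\frac{p_r}{\rho h}\pm\frac{muh}{r(u\pm h)} .
\end{equation}
They are related to \eqref{ab} through
\begin{equation}\label{U}
U_\pm:=-\pa_\mp\ln(r^m\rho u)=Y_\pm\mp2\si,\qquad U_+=(1+\mu)\alpha,\quad U_-=(1-\mu)\beta .
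\end{equation}
So $(a_+,a_-)=(\alpha,\beta)$ when the entropy is constant. For use in examples, note that at any time when $r^m\rho$ is independent of $r$,
\begin{equation}\label{flat}
y_\pm=u_r\pm(2\si-\mu G),\qquad U_\pm=(1\pm\mu)u_r+\mu(2\si-\mu G).
\end{equation}

\subsection{The assumptions and main results}

The data $(\rho_0,u_0,S_0)$ are given on $I=[b_1,b_2]$ or $I=[b_1,\infty)$, with $b_1>0$. A subscript $0$ on a function of the flow denotes its initial value. The mass coordinate $\xi$ is defined by $d\xi=r^m\rho\,(dr-u\,dt)$ and $\xi(b_1,0)=0$. The entropy is a function of $\xi$ alone.

For bounded $I$, let $\Omega$ be the closed region between the 3-characteristic from $(b_1,0)$ and the 1-characteristic from $(b_2,0)$, with no restriction on time. Put $\Omega_T=\Omega\cap\{t\le T\}$. We use the classical local theory \cite[Chapter 1]{LY}: $C^1$ data with $\rho_0>0$ have a unique $C^1$ solution on $\Omega_T$ for small $T$, and it can be continued in $\Omega$ as long as $(\ln\rho,u,S)$ stays bounded in $C^1$. If this norm becomes unbounded in finite time, the solution \emph{breaks down}. Otherwise it is \emph{global}. For $I=[b_1,\infty)$, the domain $\Omega$ is the union of the domains of the intervals $[b_1,b_2]$, and global means global on each of them.

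\begin{asu}\label{a1}
The data are $C^1$, $\rho_0>0$, and $h_0\le\bar\mu u_0$ for a constant $\bar\mu\in(0,1)$ with $\bar\mu\le\ka$.
\end{asu}

For $1<\gamma<3$ one may take $\bar\mu=\ka$, and the inequality is just $z_0\ge0$.

\begin{asu}\label{a2}
$\alpha_0\ge0$, $\beta_0\ge0$ and $S_0'\ge0$ on $I$.
\end{asu}

\begin{asu}\label{a3}
$S_0\in C^2$, and at $t=0$
\[
s_{\xi\xi}\le0,\qquad rs_r\le\ve,\qquad \xi s_\xi\le\ve .
\]
\end{asu}

\begin{asu}\label{a4}
The function $\lambda\in C^1(I)$ is nonnegative, with $|\si_0|\le\lambda W_0$ and $h_0|\lambda'|\le\ka\ell\lambda^2W_0$.
\end{asu}

Assumption \ref{a4} only names a majorant of the entropy gradient. On a bounded interval the constant $\lambda=\max|\si_0|/W_0$ always satisfies it.

\begin{thm}\label{t1}
There is $\ve_0=\ve_0(\gamma,m,\bar\mu)>0$ with the following property. Let Assumptions \ref{a1}--\ref{a3} hold with $\ve\le\ve_0$. If $\gamma=1+1/m$, suppose also that $e^{S/c_v}$ is concave in $\xi$. Then the solution is global, and on $\Omega$
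\[
0<h\le\bar\mu u,\qquad 0\le\si\le4\ve\frac ur,\qquad \alpha,\beta\ge-\frac\si{1-\bar\mu}.
\]
If $I=[b_1,\infty)$, the 3-characteristic from $(b_1,0)$ exists for all $t\ge0$, and $\Omega$ is the whole region to its right.
\end{thm}

\begin{thm}\label{t2}
There is $C_*=C_*(\gamma,\bar\mu)$ such that, if Assumptions \ref{a1} and \ref{a4} hold and
\begin{equation}\label{dom}
\min(a_+,a_-)\ge C_*\lambda W_0\qquad\text{at }t=0,
\end{equation}
then the solution is global, with $0<h\le\bar\mu u$ and $a_\pm\ge0$ on $\Omega$. If $\bar\mu\le(\gamma-1)/(8\gamma-2)$, one can take
\[
C_*=\frac2{3\gamma-1}.
\]
If $I=[b_1,\infty)$ and $u_0/r$ is bounded, $\Omega$ is as in the last sentence of Theorem \ref{t1}.
\end{thm}

\begin{thm}\label{t3}
Let $I$ be bounded and let Assumptions \ref{a1} and \ref{a2} hold. The solution is $C^1$ on $\Omega_T$ whenever
\begin{equation}\label{fin}
\max_I\frac{s_0'}{r^mP_0}\cdot\max_I\big[(r+w_0T)^{m+1}P_0\big]\le\frac m6 .
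\end{equation}
\end{thm}

\begin{thm}\label{t4}
Let $\bar\mu$ be any constant allowed in Assumption \ref{a1}.

{\rm(i)} Let $\gamma>1$ and $c<2/(3\gamma-1)$. There are smooth data on an interval of length one that satisfy Assumption \ref{a1}, have $\alpha_0,\beta_0>0$, and satisfy \eqref{dom} with $c$ in place of $C_*$ and $\lambda=\max|\si_0|/W_0$, but whose solution breaks down. The entropy can be taken increasing, linear in $\xi$, and arbitrarily small in $C^2(I)$.

{\rm(ii)} Let $\gamma=1+1/m$. For every $\ve>0$ there are smooth data on $[1,3]$ that satisfy Assumptions \ref{a1}--\ref{a3} and whose solution breaks down.
\end{thm}

\begin{rem}\rm
Let $\mathcal S_0\ge\max|S_0|$ and $h_d\ge\max h_0$ be the constants of \cite{CEH}, and put
\[
r_d=b_2+T_0\max w_0,\qquad \rho_d=\big(h_d^2e^{\mathcal S_0/c_v}/(K\gamma)\big)^{1/(\gamma-1)}.
\]
The smallness hypothesis of \cite{CEH}, in the form given in Remark 1 there, is $0\le\rho_dr_d^{m+1}s_\xi\le m/6$. Since $\frac1{\gamma(\gamma-1)}+\frac1\gamma=\frac1{\gamma-1}$, we have $\rho_0(r)e^{2s_0(r)-2s_0(r')}\le\rho_d$ for all $r,r'\in I$. So that hypothesis implies \eqref{fin} with $T=T_0$. Thus Theorem \ref{t3} contains the existence statement of \cite[Theorem 1]{CEH}, with no condition on $S_0''$.

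The same hypothesis bounds $rs_r$ and $\xi s_\xi$ at $t=0$ by $\frac m6(b_2/r_d)^{m+1}$. For $\gamma\ne1+1/m$, Theorem \ref{t1} therefore shows that the solutions of \cite{CEH} are global once $r_d/b_2$ exceeds a constant depending on $\gamma$ and $m$.
\end{rem}

\begin{rem}\rm
By \eqref{flat}, Theorem \ref{t1} applies on $[1,\infty)$ to $\rho_0=\rho_*r^{-m}$, $u_0=2-r^{-\ka m}$, $s_0=\ve\ln r$ for small $\rho_*$ and $\ve$. Here the entropy is unbounded. On a bounded interval, Theorem \ref{t2} applies to \emph{every} $C^1$ pair $\rho_0>0$, $S_0$, if $u_0$ is a large multiple of a positive $C^1$ function with positive derivative. For constant entropy and $\lambda=0$, condition \eqref{dom} is the condition $\alpha_0,\beta_0\ge0$ of \cite{CEHS}.
\end{rem}

\begin{rem}\rm
All statements concern the domain of determinacy $\Omega$. We do not determine the best $C_*$ at moderate Mach numbers, and we do not know whether the bound on $\xi s_\xi$ in Assumption \ref{a3} can be dropped. That bound follows from the one on $rs_r$ if $r^m\rho_0$ is nondecreasing, and from concavity if the oscillation of $s_0$ is at most $\ve$.
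\end{rem}

\section{The Riccati equations}\label{s3}

We compute with $C^2$ solutions. For $C^1$ solutions, the equations for $y_\pm$ and $Y_\pm$ hold along the corresponding characteristics, as one sees by smoothing the data and passing to the limit in their integrated form. Formulas containing
\[
\vartheta:=-Z^2s_{\xi\xi}
\]
are used only when $S_0\in C^2$. The substitution $h\to-h$ exchanges the two families, reverses the signs of $\mu,\si,Z$, and fixes $\vartheta$. It is therefore enough to check each identity for the upper sign.

\begin{lem}\label{l31}
One has
\begin{equation}\label{ry}
\pa_\pm y_\pm=-\tfrac12y_\pm\big[(1+\ka)y_\pm+(1-\ka)y_\mp\big]+\tfrac12(\ka G\pm\si)(y_\mp-y_\pm)\mp\mu G(u_r-g).
\end{equation}
Where $0<\mu<1$,
\begin{equation}\label{rY}
\begin{split}
(1-\mu^2)\pa_\pm Y_\pm={}&\tfrac12(Y_\mp-Y_\pm)\Big\{(1\mp\mu)\big[(1+\ka)Y_\pm+(\ka-\mu^2)G\big]\pm(1\pm\mu)^2\si\Big\}\\
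&-(1+\mu^2)Y_+Y_--2\mu^2GY_\pm+2\mu\si(Y_\pm+G).
\end{split}
\end{equation}
\end{lem}

\begin{proof}
Put $v=u_r$ and $q=hP_r/P$, so that $h_r=\ka q+\si$ and $hG_r=\mu G(v-g)$. Differentiating the equations for $u$ and $\ln P$ in $r$ gives
\[
\pa_0v+hq_r=-v^2-\ka q^2-\si q,\qquad \pa_0q+hv_r=-(1+\ka)vq-\ka Gq-\mu G(v-g).
\]
Their sum and difference are \eqref{ry}. Next, by \eqref{basic},
\[
\pa_+\mu=\mu\big[\si-\ka(y_-+G)-\mu y_-\big],\qquad \pa_+(\mu G)=\mu G\big[\si-\ka(y_-+G)-(1+\mu)g\big].
\]
When we differentiate $Y_+=(1+\mu)y_++\mu G$, the terms in $Gg$ cancel, leaving
\begin{align*}
\pa_+Y_+={}&\si\big[\tfrac12(1+\mu)(y_--y_+)+\mu(y_++G)\big]\\
&-\tfrac\ka2(y_++G)\big[(1+\mu)(y_++G)-(1-\mu)(y_-+G)\big]\\
&-\tfrac12(1+\mu)(y_++\mu G)(y_++y_-)-\mu^2y_+y_- .
\end{align*}
Now substitute $y_\pm=(Y_\pm\mp\mu G)/(1\pm\mu)$, that is, $y_\pm+G=(Y_\pm+G)/(1\pm\mu)$. The three lines give the terms of \eqref{rY} with $\si$, with $\ka$, and with neither.
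\end{proof}

From \eqref{basic}, $\si=Zs_\xi$ and $\pa_\pm\xi=\pm Z$ we also obtain
\begin{equation}\label{aux}
\begin{aligned}
\pa_\pm\ln W&=-\frac{(1+\ka)Y_\mp+(\ka+\mu^2)G}{1\mp\mu},&\quad \pa_\pm\ln Z&=\pa_\pm\ln W\mp\si,\\
\pa_\pm\ln\mu&=\pm\si-\frac{(\ka\pm\mu)Y_\mp+(\ka+\mu^2)G}{1\mp\mu},& \pa_\pm\si&=\si\,\pa_\pm\ln Z\mp\vartheta,\\
\pa_\pm\ln g&=\pm\frac{\mu(Y_\mp\pm\mu G)}{1\mp\mu}-(1\pm\mu)g,& \pa_\pm\ln\Phi&=-Y_\mp .
\end{aligned}
\end{equation}
Insert $Y_\pm=U_\pm\pm2\si$ into \eqref{rY} and use the formula for $\pa_\pm\si$. This gives the Riccati system of \cite{CEH} in the form
\begin{equation}\label{rU}
\begin{split}
(1-\mu^2)\pa_\pm U_\pm={}&\tfrac12\Gamma_\pm(U_\mp-U_\pm)-(1+\mu^2)U_+U_-+2\mu\big[(\gamma+2)\si-\mu G\big]U_\pm\\
&+2\gamma\si(\mu G-2\si)+2(1-\mu^2)\vartheta,
\end{split}
\end{equation}
where
\[
\Gamma_\pm=(1\mp\mu)\big[(1+\ka)U_\pm+(\ka-\mu^2)G\big]\pm\big[3\gamma\pm(\gamma+3)\mu-3\mu^2\big]\si .
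\]

\begin{lem}\label{l32}
Let $\Pi$ be a positive constant multiple of $P^{(1-\ka)/2}$, and set $V_\pm=(y_\pm\pm\ell\si)/\Pi$. Where $0<\mu\le\ka$ and $\vartheta\ge0$,
\begin{equation}\label{rV}
\pa_\pm V_\pm\le-c\,\Pi V_\pm^2+\ka G\max(V_\mp,0)+CG^2/\Pi,
\end{equation}
with $c,C>0$ depending only on $\gamma$.
\end{lem}

\begin{proof}
Combine \eqref{ry} with $\pa_\pm\ln\Pi=-\frac{1-\ka}2(y_\mp+G)$ and
\[
\pa_\pm\si=-\si\big[(1+\ka)y_\mp+(\ka\mp\mu)G\pm\si\big]\mp\vartheta .
\]
The products $y_+y_-$ cancel. The products $\si y_\mp$ cancel because $\ell(1+3\ka)=1$. What remains is
\[
\Pi\,\pa_\pm V_\pm=-\Big[\tfrac{1+\ka}2y_\pm^2\pm\tfrac12\si y_\pm+\ell\si^2\Big]-\ell\vartheta+\tfrac{\ka\mp\mu}2Gy_\mp+G\cdot O(|y_\pm|+|\si|+G).
\]
The bracket is positive definite, since $2(1+\ka)\ell>1/4$. Write $y_\mp=\Pi V_\mp\pm\ell\si$ and apply Young's inequality.
\end{proof}

\section{$C^1$-estimates of the solution}\label{s4}

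In this section $I$ is bounded. Backward characteristics and particle paths from points of $\Omega$ stay in $\Omega$ and reach $t=0$.

\subsection{Estimates for existence}

\begin{lem}\label{l41}
Let Assumption \ref{a1} hold, and let a $C^1$ solution satisfy $y_\pm+G\ge0$ on $\Omega_T$. Then $P,w,\mu$ are nonincreasing along particle paths, and $0<h\le\bar\mu u$. The $C^1$ norm of $(\ln\rho,u,S)$ on $\Omega_T$ is bounded in terms of the data and an upper bound for $T$.
\end{lem}

\begin{proof}
We have $\pa_0\ln P\le0$, and \eqref{wz0} gives $\pa_0w\le0\le\pa_0z$. Thus $z\ge0$, which means $0<\mu\le\ka$. Then \eqref{mu0} gives $\pa_0\mu\le0$. The particle starting at $r_0$ stays in $[r_0,r_0+w_0(r_0)t]$. Hence $u,h,G,W$ are bounded, and so is $\si$ by \eqref{lag}. In particular $y_\pm\ge-\max G$.

At a point where $y_\pm=M\ge1$ and $y_\mp\le M$, we have $(1+\ka)M+(1-\ka)y_\mp\ge-\max G$, whether $\ka\le1$ or $\ka>1$. So \eqref{ry} gives $\pa_\pm y_\pm\le CM$ there. Consequently neither $y_+$ nor $y_-$ can reach $M_0e^{(C+1)t}$ for a first time, if $M_0>1$ exceeds their initial values. Now $\pa_0\ln P$ is bounded, so $P$ and $h$ have positive lower bounds. Finally, $u_r$, $P_r/P$ and $s_r$ are controlled by $y_\pm$, $\si$ and $1/h$, and the equations control the time derivatives.
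\end{proof}

Note that $y_\pm+G$ has the sign of $Y_\pm+G$ when $0<\mu<1$. A \emph{barrier} is a pair $\underline Y_\pm$ of $C^1$ functions of $W,\mu,g,\Phi,\si$ and of quantities transported by the flow. It may depend on $\si$ only if $S_0\in C^2$. By \eqref{rY} and \eqref{aux}, the expression $\pa_\pm(Y_\pm-\underline Y_\pm)$ is a polynomial in $(Y_+,Y_-)$ with continuous coefficients, and it is affine in $Y_\mp$. Let $\cR_\pm$ be its value and $\cK_\pm$ its derivative in $Y_\mp$, both taken at $(Y_+,Y_-)=(\underline Y_+,\underline Y_-)$.

\begin{lem}\label{l42}
Suppose that $0<\mu<1$ and $\cR_\pm,\cK_\pm\ge0$ on $\Omega_T$. If $Y_\pm\ge\underline Y_\pm$ at $t=0$, then $Y_\pm\ge\underline Y_\pm$ on $\Omega_T$.
\end{lem}

\begin{proof}
The differences $X_\pm=Y_\pm-\underline Y_\pm$ solve $\pa_\pm X_\pm=k_\pm X_\pm+\cK_\pm X_\mp+\cR_\pm$ with continuous $k_\pm$. Let $N(t)$ be the maximum of their negative parts at time $t$. Duhamel's formula along characteristics gives $N(t)\le C\int_0^tN$, so $N=0$.
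\end{proof}

\subsection{Estimates for singularity formation}

In the next two lemmas we assume that $z_0>0$, that $s$ is nondecreasing and concave in $\xi$, and that $\operatorname{osc}s\le1$. By \eqref{wz}, $z$ then increases along 1-characteristics. Hence $z>0$ and $0<\mu<\ka$ as long as the solution is $C^1$.

\begin{lem}\label{l43}
Let $d=\max w(\cdot,t_1)-\min z(\cdot,t_1)$. For $t\ge t_1$ one has $h\le\ka d$, and $w$ increases by at most $d\operatorname{osc}s$ along a 3-characteristic. All the speeds $u\pm h$ lie in a fixed interval of length $2(1+\ka)d$.
\end{lem}

\begin{proof}
Let $\bar h$ be the maximum of $h$ on a time strip starting at $t_1$. Since $\pa_+w\le(h/\ka)\pa_+s$, the increase of $w$ is at most $\bar h\operatorname{osc}s/\ka$. From $h=\ka(w-z)/2$ we get $\bar h\le\ka d/2+\bar h/2$. The last claim follows from $z\le u\le w$.
\end{proof}

\begin{lem}\label{l44}
Let the solution be $C^1$ on $\Omega_{t_1+\tau}$, with $G\le\bar G$ for $t_1\le t\le t_1+\tau$ and $\bar G\tau\le1$. Let $N$ bound $1/\Pi$ at $t=t_1$ if $\ka<1$, and on this whole time strip if $\ka\ge1$. Let $H\ge\max(V_+,V_-,0)+\bar GN$ at $t=t_1$. If an integral curve of $\pa_\pm$ stays in $\Omega$ for $t_1\le t\le t_1+\tau$, then at its initial point
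\begin{equation}\label{crit}
V_\pm\ge-CH\Big(\bar G\tau+\frac1{\ln(1+H\tau/N)}\Big),\qquad C=C(\gamma).
\end{equation}
\end{lem}

\begin{proof}
Let $M(t)$ and $n(t)$ be the maxima of $\max(V_+,V_-,0)$ and of $1/\Pi$ at time $t$. We have $\pa_0\Pi^{-1}=\frac{1-\ka}2(u_r+G)/\Pi$ and $u_r=\Pi(V_++V_-)/2$. Together with \eqref{rV}, and with the hypothesis on $N$ when $\ka\ge1$, this gives
\[
M(t)\le M(t_1)+C\bar G\int_{t_1}^t(M+\bar Gn),\qquad n(t)\le N+\int_{t_1}^t(M+\bar Gn).
\]
By Gronwall's inequality, $M+\bar Gn\le CH$, and so $n\le C(N+H(t-t_1))$. Along the given curve, $V=V_\pm$ therefore satisfies
\[
V'\le-\frac{cV^2}{N+H(t-t_1)}+C_1\bar GH .
\]
Put $\zeta=-V-C_1\bar GH(t_1+\tau-t)$. If $\zeta(t_1)>0$, then $\zeta$ stays positive and $\zeta'\ge c\zeta^2/(N+H(t-t_1))$. As $\zeta$ is finite up to time $t_1+\tau$, integration yields $\zeta(t_1)\le H/(c\ln(1+H\tau/N))$. This proves \eqref{crit}.
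\end{proof}

\section{Proof of the theorems}\label{s5}

For Theorems \ref{t1}--\ref{t3} we may take $I$ bounded, since the hypotheses pass to the subintervals $[b_1,b_2]$. In each case $Y_\pm>-G$ at $t=0$. We assume $y_\pm+G\ge0$ on $\Omega_T$, so that Lemma \ref{l41} applies, and use a barrier to recover $Y_\pm>-G$ on $\Omega_T$. By continuity this strict inequality then persists, and Lemma \ref{l41} excludes breakdown.

\subsection{Proof of Theorem \ref{t1}}

Let $E=\si/g\ge0$. We add the continuity hypothesis $E\le\delta$ on $\Omega_T$, where $\delta\le1$ will be chosen small and $4\ve_0<\delta$. Initially $E=\mu\,rs_r\le\ve\mu$. Constants depend only on $\gamma,m,\bar\mu$. Note that $\gamma=1+1/m$ means $2\ka m=1$.

\medskip\noindent\textbf{Step 1. The barrier when $2\ka m\ne1$.} Take
\[
\underline Y_\pm=\pm2\si+\nu,\qquad \nu=c_1\frac{\si^2}g-c_0\mu\si,
\]
where $c_0>0$ and $\theta:=c_0+|c_1|\delta\le1$. Then $|\nu|\le\theta\si\le\si$. Setting $U_\pm=\nu$ in \eqref{rU} and using $\vartheta\ge0$, we find
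\[
\cR_\pm\ge2\gamma m\mu\si g+2\vartheta-C_1\si^2-C\theta\mu\si g-\pa_\pm\nu .
\]
Here $C_1$ and $C$ do not depend on $c_0,c_1,\delta$, and $\pa_\pm\nu$ is evaluated at $Y_\mp=\underline Y_\mp=O(\si)$. At these values \eqref{aux} gives
\[
\pa_\pm\si=-\si g\big[\ka m+O(\mu+E)\big]\mp\vartheta,\qquad \pa_\pm\ln g=-g[1+O(\mu)],\qquad \pa_\pm\ln\mu=O(g).
\]
Hence
\[
\pa_\pm\frac{\si^2}g=\si^2\big[1-2\ka m+O(\mu+E)\big]\mp2E\vartheta,\qquad \pa_\pm(\mu\si)=O(\mu\si g)\mp\mu\vartheta .
\]
Since $\mu\si^2=E\mu\si g$, we arrive at
\[
\cR_\pm\ge2\gamma m\mu\si g+2\vartheta+\big[c_1(2\ka m-1)-C_1\big]\si^2-C\theta\,(\mu\si g+\si^2+\vartheta).
\]
Choose $c_1=(C_1+1)/(2\ka m-1)$, and then $c_0$ and $\delta$ so small that $\theta\le1$ and $C\theta\le1$. Then $\cR_\pm\ge0$.

The coefficient of $Y_\mp$ in $\pa_\pm\underline Y_\pm$ is $O(\si)$, and $\ka-\mu^2\ge\ka(1-\bar\mu)$. So \eqref{rY} gives
\begin{equation}\label{K1}
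\cK_\pm\ge\tfrac14\ka(1-\bar\mu)G-C\si\ge0
\end{equation}
for small $\delta$. If $|c_1|\ve_0\le c_0$, then initially $\nu=\si(c_1E-c_0\mu)\le0\le U_\pm$. Lemma \ref{l42} now gives $U_\pm\ge\nu\ge-\si$ on $\Omega_T$.

\medskip\noindent\textbf{Step 2. The barrier when $2\ka m=1$.} Take $\nu=0$. Concavity of $e^{2\gamma s}$ means $\vartheta\ge2\gamma\si^2$. By \eqref{rU},
\[
(1-\mu^2)\cR_\pm\ge2\gamma\mu\si(G-2\mu\si)\ge0
\]
for $\delta\le1/2$, and \eqref{K1} still holds. Thus $U_\pm\ge0$.

\medskip\noindent\textbf{Step 3. Closing the estimate.} In both cases $Y_\pm\ge-3\si\ge-3\delta g$. After decreasing $\delta$, we have $Y_\pm>-G$, and \eqref{aux} gives
\[
\pa_+Z\le0,\qquad \pa_+\frac1g\le2+\frac{3\delta}{1-\bar\mu}\le3 .
\]
Consider the 3-characteristic from a point $Q_0$ on $t=0$ to a point $Q$ at time $t$. Along it $\xi$ increases, so $Z$, $s_\xi$ and $\si=Zs_\xi$ are nonincreasing. Moreover $\xi(Q)\ge\int_0^tZ\ge tZ(Q)$, whence $t\si(Q)\le(\xi s_\xi)(Q)\le\ve$. Therefore
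\[
E(Q)\le\si(Q)\Big(\frac1{g(Q_0)}+3t\Big)\le E(Q_0)+3\ve\le4\ve<\delta .
\]
This closes the continuity argument, and the stated bounds follow.

Finally, $\si\le\ka G$ for small $\delta$, so $w$ decreases along 3-characteristics. The left boundary of $\Omega$ thus has speed $u+h\le2w_0(b_1)$. The 1-characteristic from $(b_2,0)$ stays in $r\ge b_2$. Letting $b_2\to\infty$ proves the last assertion. \qed

\subsection{Proof of Theorem \ref{t2}}

Extend $\lambda$ by $\pa_0\lambda=0$. By \eqref{lag}, the inequalities
\[
|\si|\le\lambda W,\qquad h|\lambda_r|\le\ka\ell\lambda^2W
\]
hold throughout the flow. For constants $C_0>0$ and $A\ge0$, take
\[
\underline Y_\pm=(1\pm\mu)B,\qquad B=C_0\lambda We^{A\mu},\qquad n=A\mu .
\]
Substitution in \eqref{rY} and \eqref{aux} gives first
\[
\frac{\cR_\pm}{1\pm\mu}=-B^2+\frac{2\mu\si-2(1-\ka)\mu^2B}{(1\mp\mu)(1\pm\mu)^2}\,G-\pa_\pm B,
\]
with $\pa_\pm B$ evaluated at the barrier, and then
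\begin{equation}\label{R2}
\begin{split}
\frac{\cR_\pm}{1\pm\mu}={}&B\big[(\ka+n(\ka\pm\mu))B\mp n\si\big]\mp C_0We^{A\mu}h\lambda_r\\
&+\frac{\big[(1+n)(\ka+\mu^2)(1\pm\mu)^2-2(1-\ka)\mu^2\big]B+2\mu\si}{(1\mp\mu)(1\pm\mu)^2}\,G .
\end{split}
\end{equation}
In the same way,
\begin{equation}\label{K2}
\frac{1\mp\mu}{1\pm\mu}\,\cK_\pm=\Big[\frac1{2\ell}+n(\ka\pm\mu)\Big]B+\frac{(1\mp\mu)(\ka-\mu^2)}{2(1\pm\mu)^2}\,G\pm\frac\si2 .
\end{equation}
If $C_0\ge\ell$, then $B\ge\ell|\si|$ and so $\cK_\pm\ge0$. The first line of \eqref{R2} is at least
\begin{equation}\label{line}
B\big(\ka B-n|\si|-\ka\ell\lambda W\big).
\end{equation}

Suppose first that $\bar\mu\le\ka/(3+8\ka)=(\gamma-1)/(8\gamma-2)$. Take $A=0$ and $C_0=\ell$. Then \eqref{line} vanishes. Since $|\si|\le(1+3\ka)B$ and $\mu\le1/2$, the numerator in the second line of \eqref{R2} is at least
\[
\big[\ka(1-2\mu)-2\mu^2-2(1+3\ka)\mu\big]B\ge\big[\ka-(3+8\ka)\mu\big]B\ge0 .
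\]

For general $\bar\mu$, take $A=4/(\ka(1-\bar\mu)^2)$ and $C_0=1+A/\ka$. Then $\ka B\ge(\ka+A)\lambda W$, so \eqref{line} is nonnegative. Also $B\ge|\si|$ and $n\ka(1-\mu)^2\ge4\mu$. The numerator is therefore at least $(4\mu-2\mu^2-2\mu)B\ge0$.

In both cases put $C_*=C_0e^{A\bar\mu}$. Then \eqref{dom} gives $a_\pm\ge B$ at $t=0$, and Lemma \ref{l42} yields $a_\pm\ge B\ge0$ on $\Omega_T$. In particular $Y_\pm>-G$, so the solution is global.

If $u_0\le Cr$, then $w_0\le2Cr$. Since $w$ decreases and $r$ increases along particle paths, $u+h\le2w\le4Cr$ on $\Omega$. Hence the left boundary exists for all time. \qed

\subsection{Proof of Theorem \ref{t3}}

Let $L$ be the first maximum in \eqref{fin}, and let $\hat\ka=\min(\ka,1)$. Take
\[
\underline Y_\pm=-B,\qquad B=2\hat\ka L\Phi .
\]
By \eqref{lag}, $0\le\si\le L\mu\Phi$. By Lemma \ref{l41} and \eqref{fin}, $L\Phi/G=Lr^{m+1}P/m\le1/6$ up to time $T$. Thus
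\[
0\le\si\le\mu G/6,\qquad 0\le B\le\hat\ka G/3,\qquad \mu\le\hat\ka .
\]
Initially $Y_\pm\ge-2\si\ge-B$. From \eqref{rY} and $\pa_\pm B=-BY_\mp$ we obtain
\begin{align*}
(1-\mu^2)\cR_\pm&=2\mu(G-B)(\mu B+\si)\ge0,\\
2(1-\mu^2)\cK_\pm&=(1\mp\mu)\big[(\ka-\mu^2)G-(1+\ka)B\big]+4\mu^2B\pm(1\pm\mu)^2\si .
\end{align*}
Write the last right-hand side as $F_\pm G\pm(1\pm\mu)^2\si$. It suffices to prove $F_+\ge0$ and $F_-\ge\mu(1-\mu)^2/6$.

The quantity $F_\pm$ increases with $\ka$, so we may replace $\ka$ by $\hat\ka$. It is affine in $B/G$, so we only check the two endpoints. At $B=0$ we have $F_\pm\ge(1\mp\mu)\mu(1-\mu)$, which is enough. At $B/G=\hat\ka/3$,
\[
F_\pm\ge(1\mp\mu)\big[\tfrac13\hat\ka(2-\hat\ka)-\mu^2\big]+\tfrac43\hat\ka\mu^2 .
\]
This bound increases with $\hat\ka\in[\mu,1]$. Taking $\hat\ka=\mu$ gives $F_+\ge\frac23\mu(1-3\mu+4\mu^2)>0$ and $F_-\ge\frac23\mu(1-\mu)$. So $\cK_\pm\ge0$, and Lemma \ref{l42} gives $Y_\pm\ge-G/3$. \qed

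\subsection{Proof of Theorem \ref{t4}}

In both parts we assume that the solution is global and contradict Lemma \ref{l44}.

\medskip\noindent\textbf{Part (i).} We may assume $c\ge0$. Fix $c'\in(c,\ell)$, and put $h_*=\sqrt{K\gamma}$ and $J=3h_*(1+1/\ka)$. On $[R,R+1]$, with $x=r-R$, take
\[
\rho_0=(R/r)^m,\qquad s_0=\ve x,\qquad u_0=u_*+(2+c')\ve h_*x+J\big(1-(1-x)^2\big).
\]
The constant $u_*$ is fixed so large that $z_0>0$ and Assumption \ref{a1} holds for all small $\ve$ and large $R$. The entropy is linear in $\xi$. Up to factors $1+O(\ve+1/R)$, we have $h_0=h_*$ and $\si_0=\lambda W_0=\ve h_*$. By \eqref{flat}, at $t=0$,
\[
a_\pm=u_0'\pm2\si_0+O(1/R),\qquad y_--\ell\si_0=u_0'-(2+\ell)\si_0+O(1/R).
\]
Also $u_0'\ge(2+c')\ve h_*$, with equality at $r=R+1$. Fix $\ve$ small and take $\Pi=P^{(1-\ka)/2}$. For all large $R$ we then have $\alpha_0,\beta_0>0$ and $a_\pm\ge c\lambda W_0$, while
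\[
V_-(R+1,0)\le-c_*<0
\]
with $c_*$ independent of $R$.

Next we show that the boundary characteristics never meet. Up to errors $O(\ve+1/R)$, Lemma \ref{l43} and the monotonicity of $z$ give
\begin{align*}
u_*-h_*/\ka&\le z\le w\le u_*+h_*/\ka&&\text{on the left boundary},\\
u_*+J-h_*/\ka&\le z\le w\le u_*+J+h_*/\ka&&\text{on the right boundary}.
\end{align*}
Up to the same errors, $h\le h_*$ on both. The left boundary has speed at most $u_*+J/3$, and the right boundary has speed at least $u_*+2J/3$. So the 1-characteristic from $(R+1,0)$ stays in $\Omega$ for all time.

Lemma \ref{l43} also bounds $u$, $h$, and hence $P$, uniformly in $R$ and $t$. We may thus apply Lemma \ref{l44} with $t_1=0$, $\bar G=C/R$, and $N,H$ independent of $R$. Taking first $\tau$ and then $R$ large makes the right-hand side of \eqref{crit} exceed $-c_*$, a contradiction.

\medskip\noindent\textbf{Part (ii).} Now $2\ka m=1$, so $\ka<1$. We show that a weak compression builds up logarithmically in time, before sound can cross the interval.

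\medskip\noindent\emph{Step 1. The data.} Label each particle by its initial radius $x\in[1,3]$. Let
\[
s_0(x)=\ve_1x-\gamma\ve_1^2(x-2)^4,\qquad k=e^{2\gamma s_0},\qquad k''=2\gamma k\,(s_0''+2\gamma s_0'^2).
\]
For small $\ve_1>0$, the function $s_0$ is increasing and concave, with $3s_0'\le\min(\ve,1)$. Moreover $k''(2)>0$, while $k''<0$ near both endpoints. Let $k_*=\max k''=k''(x_*)>0$.

For a small parameter $\eta$, take
\[
\rho_0=\rho_*r^{-m},\qquad K\gamma\rho_*^{2\ka}=\eta^2,\qquad u_0=1+C_0\eta^2r .
\]
Then $h_0^2=\eta^2k/r$ and $\xi=\rho_*(x-1)$. If $C_0$ is a large fixed constant, \eqref{flat} gives $0\le U_\pm\le C\eta^2$ at $t=0$. So Assumptions \ref{a1}--\ref{a3} hold for small $\eta$.

Define $T$ by $\eta^2T\ln T=\gamma$. As $\eta\to0$, we have $T\to\infty$, $\eta T^{1/2}\to0$ and $\eta^2=o(1/T)$. Fix $j\in(0,1/2)$ and put $t_1=(1-j)T/k_*$.

\medskip\noindent\emph{Step 2. The solution up to time $t_1$.} Set $\psi=\rho_*/(r^m\rho u)$ and $\Psi_\pm=\psi U_\pm=\pa_\mp\psi$. We claim that, uniformly on $\Omega_{t_1}$ as $\eta\to0$,
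\begin{equation}\label{asy}
u=1+o(1),\qquad \psi=1-k''(x)\frac tT+o(1),\qquad \Psi_\pm=-k''(x)\frac{\ln(1+t)}{T\ln T}+o(1/T).
\end{equation}
In this step constants may depend on $j$. We argue by continuity, assuming
\[
\tfrac12\le u\le2,\qquad \tfrac j2\le\psi\le C_2,\qquad |\Psi_\pm|\le C_2/T,
\]
where $C_2=2+(1+1/k_*)\max|k''|$. These bounds hold strictly at $t=0$, and \eqref{asy} improves them.

Under these bounds $r$ is comparable to $1+t$, and
\[
h^2=\frac{\eta^2k(x)}{r(\psi u)^{2\ka}},\qquad \pa_\pm x=\pm\frac h{\psi u},\qquad \si=\frac{hs_0'(x)}{\psi u},\qquad \vartheta=-\frac{h^2s_0''(x)}{(\psi u)^2}.
\]
So $h,\mu,\si,|\pa_\pm x|$ are at most $C\omega$, where $\omega(t)=\eta(1+t)^{-1/2}$ and $\int_0^{t_1}\omega=o(1)$. In particular, characteristics move by $o(1)$ in $x$, and $\Omega$ does not close before $t_1$. Also
\[
|\pa_0u|=\tfrac12h|y_+-y_-|\le C\omega(1/T+\omega),
\]
so $u=1+o(1)$ and $r=x+t(1+o(1))$. Since $\pa_0\psi=(\Psi_++\Psi_-)/2$, we have $|\psi-1|\le C(t/T+\eta^2)$.

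Use \eqref{rU} in the identity $\pa_\pm\Psi_\pm=\psi\,\pa_\pm U_\pm+\psi U_+U_-$. The result is
\[
\pa_\pm\Psi_\pm=\Lambda_\pm(\Psi_\mp-\Psi_\pm)+\psi(2\vartheta-4\gamma\si^2)+O\Big(\frac\omega T+\frac{\eta^2}{(1+t)^2}\Big),
\]
where $\Lambda_\pm=\frac12(\ka G+(1+\ka)U_\pm)\ge-C/T$. The source term equals
\[
-\frac{\eta^2k''}{\gamma\,r\,\psi^{1+2\ka}u^{2+2\ka}}=-\frac{k''}{(1+t)T\ln T}\Big[1+o(1)+O\Big(\frac tT+\frac1{1+t}\Big)\Big].
\]
Therefore $\tilde\Psi_\pm=\Psi_\pm+k''(x)\ln(1+t)/(T\ln T)$ satisfies
\[
\big|\pa_\pm\tilde\Psi_\pm-\Lambda_\pm(\tilde\Psi_\mp-\tilde\Psi_\pm)\big|\le\mathcal E(t),\qquad \int_0^{t_1}\mathcal E=o(1/T).
\]
Here $\mathcal E$ includes the term $O(\omega/T)$ that comes from differentiating $k''(x)$.

Let $M(t)$ be the maximum of $|\tilde\Psi_+|$ and $|\tilde\Psi_-|$ at time $t$. Following the backward characteristic from a point where it is attained, we see that the upper left derivative of $M$ is at most $CM/T+\mathcal E$. As $M(0)=O(\eta^2)$, Gronwall's inequality gives $M=o(1/T)$. This is the last formula in \eqref{asy}. Integrating it along particle paths gives the formula for $\psi$, and the claim is proved.

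\medskip\noindent\emph{Step 3. Breakdown.} From now on constants are independent of $j$, and $\eta$ is small depending on $j$. At $t=t_1$, the quantities $h$, $\si$ and $\mu G$ are $o(1/T)$. By \eqref{asy},
\[
\psi=1-(1-j)\frac{k''}{k_*}+o(1),\qquad y_\pm=-\frac{k''}{T\psi}+o(1/T).
\]
Since $r=t_1(1+o(1))$ there, we can normalize $\Pi$ so that $\Pi=(k^{1/\gamma}/\psi)^{(1-\ka)/2}(1+o(1))$ at $t=t_1$. We have $\psi\le C$ everywhere, and $\psi\ge1-o(1)$ where $k''\le0$. Hence
\begin{equation}\label{last}
1/\Pi\le C,\qquad V_\pm\le C/T,\qquad V_+\big|_{x=x_*}\le-c\,j^{-(1+\ka)/2}/T .
\end{equation}

At fixed time $r_x=\psi u$, so $u_x=O(1/T)$ at $t=t_1$. Thus $d\le C/T$ in Lemma \ref{l43}. After time $t_1$, all characteristic speeds differ by at most $C/T$, and $G\le\bar G=C/T$. Because $\psi\ge1-o(1)$ near both endpoints, the particle $x_*$ is at distance at least $c$ from both boundaries of $\Omega$ at time $t_1$. Its 3-characteristic therefore stays in $\Omega$ for a time $\tau=\tau_0T$, where $\tau_0>0$ is independent of $j$ and $\bar G\tau\le1$.

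Lemma \ref{l44}, with $N=C$ and $H=C/T$, now gives $V_+\ge-C/T$ at $x=x_*$, $t=t_1$. For small $j$ this contradicts \eqref{last}. \qed

\end{document}
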